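\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{problem}[definition]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Kraus rank bounds for the approximation of quantum channels}
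\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lancien and Winter proved that a quantum channel with input dimension $a$ and output dimension $b$ can be approximated within $\varepsilon$ on all input states using $O(\varepsilon^{-2}(a+b)\log(ab/\varepsilon))$ Kraus operators. They asked whether the logarithm is necessary. We show that it is not, and we determine the optimal worst-case Kraus rank up to absolute constants. For approximation in the trace norm it is $\min\{ab,\ a/\varepsilon+b/\varepsilon^2\}$. For approximation up to a factor $1\pm\varepsilon$ in the operator order, with a reference system of dimension $k$, it is $\min\{ab,\ k(a+b)/\varepsilon^2\}$. In both cases the approximating map is exactly trace preserving. The upper bounds come from splitting the Choi matrix repeatedly into two matrices of about half the rank.
\end{abstract}
\maketitle

\section{Introduction}

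\subsection{The compression problem for quantum channels}

Let $\M_a$ be the algebra of complex $a\times a$ matrices. Throughout, $a,b\ge2$ and $d:=\max\{a,b\}$. A map $\Phi:\M_a\to\M_b$ is \emph{completely positive} if
\[
\Phi(\rho)=\sum_{i=1}^rK_i\rho K_i^*\quad\text{for some }K_1,\ldots,K_r\in\CC^{b\times a}.
\]
It is a \emph{channel} if it also preserves the trace. The least possible $r$ is the \emph{Kraus rank}, written $\rank(\Phi)$. It is the dimension of the smallest environment with which $\Phi$ can be implemented, and it can be as large as $ab$.

The compression problem asks for a map $\Psi$ of small Kraus rank that is close to $\Phi$ on all states, that is, on all $\rho\succeq0$ with $\tr\rho=1$. Lancien and Winter \cite{LW} formulated two notions of closeness. One is approximation in the trace norm,
\begin{equation}\label{eq:trace}
\|\Psi(\rho)-\Phi(\rho)\|_1\le\varepsilon\quad\text{for all states }\rho.
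\end{equation}
The other, which is stronger, is approximation in the operator order,
\begin{equation}\label{eq:order}
(1-\varepsilon)\Phi(\rho)\preceq\Psi(\rho)\preceq(1+\varepsilon)\Phi(\rho)\quad\text{for all states }\rho.
\end{equation}
Their main theorem gives (\ref{eq:order}) up to an additive term.

\begin{theorem}\label{th:LW}{\rm(see \cite[Theorem 3.1]{LW})}
Let $0<\varepsilon<1$ and let $\Phi:\M_a\to\M_b$ be a channel of Kraus rank $R\ge d$. There is a completely positive $\Psi$ with $\rank(\Psi)\le Cd\log(R/\varepsilon)/\varepsilon^2$ such that, for all states $\rho$,
\[
-\varepsilon\big(\Phi(\rho)+I/b\big)\preceq\Psi(\rho)-\Phi(\rho)\preceq\varepsilon\big(\Phi(\rho)+I/b\big).
\]
\end{theorem}

This implies (\ref{eq:trace}) with $2\varepsilon$ in place of $\varepsilon$. If only trace norm approximation is required, their map can also be made trace preserving \cite[Remark 3.2]{LW}. They showed that Kraus rank $d$ can be necessary, and left the following question open \cite[Section 3]{LW}.

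\begin{problem}\label{prob}
Can the logarithmic factor in Theorem \ref{th:LW} be removed for every channel?
\end{problem}

\subsection{Related work}

\subsubsection{Channels with mixed outputs}
For the depolarizing channel $\rho\mapsto\tr(\rho)I/d$ on $\M_d$, Hayden, Leung, Shor and Winter \cite{HLSW} obtained (\ref{eq:order}) with $O(d\log d/\varepsilon^2)$ Kraus operators. Aubrun \cite{Aub} reduced this to $O(d/\varepsilon^2)$. Lancien and Winter \cite[Theorem 3.3]{LW} extended the bound $O(d/\varepsilon^2)$, for the trace norm, to channels whose output states all have operator norm $O(1/b)$.

\subsubsection{Rank reduction}
The Kraus rank is the rank of the Choi matrix, so compression is a rank reduction problem for positive semidefinite matrices. Barvinok \cite{Bar} and Pataki \cite{Pat} showed that $m$ linear functionals can be preserved exactly in rank $O(\sqrt m)$. Random projections preserve many more quadratic forms, but only approximately \cite{Gor}. Zhang and Kileel \cite{ZK} applied them to images of polynomial maps, with a loss that is logarithmic in the ambient dimension. Recently Jain \cite{Jain} found the sharp dimension in the Johnson--Lindenstrauss lemma by halving the rank repeatedly. Each of his steps uses a symmetric contraction with many eigenvalues $\pm1$ and small quadratic form on a finite set of vectors.

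\subsection{Our contribution}

We answer Problem \ref{prob} affirmatively and find the optimal Kraus rank for both (\ref{eq:trace}) and (\ref{eq:order}). In the trace norm, the input and output dimensions come with different powers of $\varepsilon$.

\begin{theorem}\label{th:trace}
There are absolute constants $c,C>0$ with the following property. Let $0<\varepsilon\le1/2$ and set
\[
\kappa:=\min\Big\{ab,\ \frac a\varepsilon+\frac b{\varepsilon^2}\Big\}.
\]
\begin{enumerate}[{\rm(i)}]
\item For every channel $\Phi:\M_a\to\M_b$ there is a channel $\Psi$ with $\rank(\Psi)\le C\kappa$ that satisfies (\ref{eq:trace}) and $\Psi(I)=\Phi(I)$.
\item For some channel $\Phi:\M_a\to\M_b$, every completely positive $\Psi$ satisfying (\ref{eq:trace}) has $\rank(\Psi)\ge c\kappa$.
\end{enumerate}
\end{theorem}

For the operator order we prove a general decomposition theorem. Let $\HH_N$ be the real space of Hermitian $N\times N$ matrices. Call $T\subset\CC^N$ an \emph{$(n,p)$-set}, where $n,p\ge1$, if it is the image of a map $\R^n\to\CC^N$ whose coordinates are polynomials of degree at most $p$.

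\begin{theorem}\label{th:poly}
There is an absolute constant $C_0$ with the following property. Let $M\in\HH_N$ be positive semidefinite of rank $R$, let $L:\HH_N\to\R^m$ be linear, and let $T\subset\CC^N$ be an $(n,p)$-set. Suppose that $0<\varepsilon<1$ and
\[
s\ge C_0\Big(\sqrt m+\frac{n\log(2p)}{\varepsilon^2}\Big).
\]
Then $M$ is the arithmetic mean of at most $\max\{1,3R/s\}$ positive semidefinite matrices $M'$, each of which satisfies $\rank(M')\le s$, $L(M')=L(M)$ and
\[
(1-\varepsilon)\,v^*Mv\le v^*M'v\le(1+\varepsilon)\,v^*Mv\quad\text{for all }v\in T.
\]
\end{theorem}

Write $\Theta\le_k\Theta'$ if $\mathrm{id}_{\M_k}\otimes(\Theta'-\Theta)$ is a positive map. The case $k=1$ of the next corollary gives (\ref{eq:order}), so it removes both the logarithm and the additive term from Theorem \ref{th:LW}.

\begin{corollary}\label{cor:order}
Let $\Phi:\M_a\to\M_b$ be a channel of Kraus rank $R$. Let $k\ge1$, $0<\varepsilon<1$ and $s\ge9C_0kd/\varepsilon^2$. Then $\Phi$ is the arithmetic mean of at most $\max\{1,3R/s\}$ channels $\Psi$, each of which satisfies $\rank(\Psi)\le s$, $\Psi(I)=\Phi(I)$ and
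\begin{equation}\label{eq:korder}
(1-\varepsilon)\Phi\le_k\Psi\le_k(1+\varepsilon)\Phi.
\end{equation}
\end{corollary}

\begin{proof}
Let $M\in\HH_{ab}$ be the Choi matrix of $\Phi$. Let $L$ consist of the two partial traces, so that $m=a^2+b^2$. The set
\begin{equation}\label{eq:Tk}
T_k:=\Big\{\sum_{i=1}^kx_i\otimes y_i:\ x_i\in\CC^a,\ y_i\in\CC^b\Big\}
\end{equation}
is an $(n,2)$-set with $n=2k(a+b)$, and $\sqrt m+n\log(4)/\varepsilon^2\le9kd/\varepsilon^2$. Apply Theorem \ref{th:poly}. By Lemma \ref{lem:choi}, the matrices $M'$ are the Choi matrices of the required channels.
\end{proof}

\begin{remark}
The number of channels in Corollary \ref{cor:order} is optimal within a factor $3$, because rank is subadditive. Their Kraus rank is optimal too. For $\varepsilon\le1/2$, Proposition \ref{prop:orderlower} shows that (\ref{eq:korder}) can force Kraus rank of order $\min\{ab,kd/\varepsilon^2\}$.
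\end{remark}

Table \ref{tab} compares these results with the earlier ones.

\begin{table}[ht]
\caption{Sufficient Kraus rank, up to absolute constants}\label{tab}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Channels & Approximation & Kraus rank & Source\\ \midrule
depolarizing & (\ref{eq:order}) & $d/\varepsilon^2$ & \cite{Aub}\\
outputs of norm $O(1/b)$ & (\ref{eq:trace}) & $d/\varepsilon^2$ & \cite{LW}\\
all & (\ref{eq:order}) with additive term & $d\log(d/\varepsilon)/\varepsilon^2$ & \cite{LW}\\ \midrule
all & (\ref{eq:trace}) & $a/\varepsilon+b/\varepsilon^2$ & Theorem \ref{th:trace}\\
all & (\ref{eq:korder}) & $kd/\varepsilon^2$ & Corollary \ref{cor:order}\\ \bottomrule
\end{tabular}
\end{table}

Theorem \ref{th:poly} also applies to states of many parties. A matrix on $(\CC^a)^{\otimes N}$ is \emph{separable} if it is a sum of matrices $vv^*$ with $v$ a product vector.

\begin{corollary}
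Let $\rho$ be a state on $(\CC^a)^{\otimes N}$ and $0<\varepsilon<1$. There is a state $\rho'$ of rank at most $CNa\log(2N)/\varepsilon^2$, with the same one-party marginals as $\rho$, such that
\[
|\tr(\rho'S)-\tr(\rho S)|\le\varepsilon\tr(\rho S)\quad\text{for all separable }S.
\]
\end{corollary}

\begin{proof}
The product vectors form a $(2Na,N)$-set, and the marginals are given by $Na^2$ real functionals. Apply Theorem \ref{th:poly}.
\end{proof}

\subsection{Our techniques}

In \cite{LW} the Kraus operators of $\Psi$ are independent random combinations of those of $\Phi$. The logarithm arises from a union bound over fine nets of input and output vectors.

We reduce the rank in stages, as Jain \cite{Jain} does. If $M=BB^*$ and $X$ is a Hermitian contraction, then $M$ is the mean of the positive semidefinite matrices $B(I\pm X)B^*$. Both have about half the rank of $M$ when $X$ is traceless and most of its eigenvalues are $\pm1$. We obtain $X$ by projecting a Gaussian matrix onto a section of the operator norm ball. This is a matrix version of Rothvoss's partial coloring procedure \cite{Rot}. Working in a section preserves the linear constraints exactly, and the remaining errors are controlled by the following quantity.

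\begin{definition}
A random vector $X$ in a Euclidean space is \emph{subgaussian} if $\PP(|\langle X,A\rangle|>u)\le2e^{-u^2/2}$ for all unit vectors $A$ and all $u>0$. The \emph{width} of a bounded set $\cA$ in that space is
\[
w(\cA):=\sup_{X\text{ subgaussian}}\ \E\sup_{A\in\cA}|\langle X,A\rangle|.
\]
\end{definition}

\begin{theorem}\label{th:reduce}
Let $M\in\HH_N$ be positive semidefinite of rank $R$, let $L:\HH_N\to\R^m$ be linear, and let $s\ge400\sqrt{m+1}$. Suppose that for every $r$ and every $B\in\CC^{N\times r}$ with $L(BB^*)=L(M)$ we are given a set $\cA_B\subset\HH_r$ with $w(\cA_B)\le w$.

Then $M$ is the arithmetic mean of at most $\max\{1,3R/s\}$ positive semidefinite matrices $M'$ of rank at most $s$. Each $M'$ is the last term of a sequence $M=M_0,\ldots,M_h=M'$ on which $L$ is constant, such that
\[
M_i=B_iB_i^*,\quad M_{i+1}=B_i(I+X_i)B_i^*,\quad\sum_{i<h}\sup_{A\in\cA_{B_i}}|\langle X_i,A\rangle|\le\frac{10^7w}{\sqrt s}
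\]
for some matrices $B_i$ and Hermitian matrices $X_i$.
\end{theorem}

It remains to estimate two widths. For Theorem \ref{th:poly} a classical count of sign patterns is enough. For Theorem \ref{th:trace} we first spend about $a/\varepsilon$ Kraus operators to arrange that $\|\Phi(I)\|\le\varepsilon a$. We then show by chaining that the relevant width is $O(\sqrt{\|\Phi(I)\|+b})$, independently of $a$. This is the main estimate of the paper.

\subsection{Organization}
Section \ref{s:pre} collects notation and the published results that we use. The two width estimates are proved in Section \ref{s:width}, and Theorem \ref{th:reduce} in Section \ref{s:reduce}. Section \ref{s:upper} deduces Theorem \ref{th:poly} and Theorem \ref{th:trace}(i). The lower bounds are proved in Section \ref{s:lower}.

\section{Preliminaries}\label{s:pre}

\subsection{Notations}
The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Logarithms are natural. The singular values of a linear map $A$ are $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$, continued by zeros. We write $\|A\|$ for the operator norm and $\|A\|_q$ for the Schatten $q$-norm. For vectors, $\|x\|$ is the Euclidean norm. The space $\HH_r$ has real dimension $r^2$ and inner product $\langle A,B\rangle=\tr(AB)$. We identify $\CC^N$ with $\R^{2N}$, and put $\widehat T:=\{v/\|v\|:v\in T,\ v\ne0\}$. A supremum over the empty set is $0$.

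We use H\"older's inequality for Schatten norms and the standard estimates \cite{Bha}
\begin{equation}\label{eq:sing}
\sigma_{2i}(A+B)\le\sigma_i(A)+\sigma_i(B),\qquad\sum_i|\sigma_i(A)-\sigma_i(B)|^4\le\|A-B\|_4^4.
\end{equation}
We also use that the unit sphere of $\R^n$ has a $1/2$-net of at most $5^n$ points. The maximum of a seminorm on the sphere is at most twice its maximum on such a net.

\subsection{Choi matrices}
The \emph{Choi matrix} of a linear map $\Theta:\M_a\to\M_b$ is $J(\Theta):=\sum_{i,j}e_ie_j^*\otimes\Theta(e_ie_j^*)$. The adjoint of $\Theta$ is written $\Theta^*$.

\begin{lemma}\label{lem:choi}
The map $J$ is a linear bijection onto $\M_{ab}$ with these properties.
\begin{enumerate}[{\rm(i)}]
\item $\Theta$ is completely positive if and only if $J(\Theta)\succeq0$, and then $\rank(\Theta)=\rank J(\Theta)$.
\item The two partial traces of $J(\Theta)$ are $\Theta(I)$ and $(\tr\Theta(e_ie_j^*))_{i,j}$.
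\item $0\le_k\Theta$ if and only if $v^*J(\Theta)v\ge0$ for all $v$ in the set $T_k$ of (\ref{eq:Tk}).
\item If the $i$-th column of $B\in\CC^{ab\times r}$ is $\sum_le_l\otimes K_ie_l$, then $BXB^*$ is the Choi matrix of $\rho\mapsto\sum_{i,j}X_{ij}K_i\rho K_j^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Choi's theorem \cite{Choi}. Parts (ii) and (iv) follow from the definition. For (iii), put $x=\sum_ie_i\otimes\overline{x_i}$, $y=\sum_ie_i\otimes y_i$ and $v=\sum_ix_i\otimes y_i$. Then $y^*(\mathrm{id}\otimes\Theta)(xx^*)y=v^*J(\Theta)v$.
\end{proof}

\subsection{Gaussian vectors and matrices}
Let $g$ be a standard Gaussian vector.

\begin{lemma}\label{lem:conc}{\rm(see \cite[Theorem 5.6]{BLM})}
If $f$ is $1$-Lipschitz, then $\PP(|f(g)-\E f(g)|>u)\le2e^{-u^2/2}$ for all $u>0$.
\end{lemma}

\begin{lemma}\label{lem:BBH}{\rm(see \cite[Section 2.1]{BBH})}
Let $A_1,\ldots,A_n\in\HH_D$ be pairwise orthogonal. Set $\tau=\|\sum_jA_j^2\|^{1/2}$ and $v=\max_j\|A_j\|_2$. Then
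\[
\E\Big\|\sum_jg_jA_j\Big\|\le2\tau+C(\tau v)^{1/2}(\log D)^{3/4}.
\]
\end{lemma}

In \cite{BBH}, $v^2$ is the norm of the covariance matrix of the entries. For orthogonal $A_j$ this equals $\max_j\|A_j\|_2^2$.

\subsection{Coverings of the Euclidean ball}
Let $\mathcal B$ be the unit ball of a Euclidean space, and let $|\cdot|$ be another norm on that space. The first lemma is the dual Sudakov inequality. The second is Talagrand's theorem on $2$-convex sets, with exponent $\alpha=4$.

\begin{lemma}\label{lem:sud}{\rm(see \cite{PT})}
A subset of $\mathcal B$ that is $\delta$-separated in $|\cdot|$ has at most $\exp(C(\E|g|)^2/\delta^2)$ points.
\end{lemma}

\begin{lemma}\label{lem:tal}{\rm(see \cite[Theorem 4.1.4]{Tal})}
Set $N_0=1$ and $N_n=2^{2^n}$ for $n\ge1$. Suppose that, for each $n\ge0$, the set $\mathcal B$ is covered by $N_n$ balls of $|\cdot|$-radius $K2^{-n/4}$ centered in $\mathcal B$. Then there are sets $U_n\subset\mathcal B$, with at most $N_n$ points, such that
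\[
\sum_{n\ge0}2^{n/2}\min_{y\in U_n}|x-y|^2\le CK^2\quad\text{for all }x\in\mathcal B.
\]
\end{lemma}

\subsection{Sign patterns and unbiased bases}

\begin{lemma}\label{lem:war}{\rm(see \cite[Theorem 3]{War})}
Let $\ell\ge n$, and let $f_1,\ldots,f_\ell$ be real polynomials of degree at most $p$ on $\R^n$. At most $(4ep\ell/n)^n$ vectors in $\{\pm1\}^\ell$ have the form $(\operatorname{sign}f_i(x))_{i\le\ell}$.
\end{lemma}

\begin{lemma}\label{lem:mub}{\rm(see \cite{WF})}
If $h$ is a prime power, then $\CC^h$ has $h+1$ orthonormal bases such that $|x^*y|^2=1/h$ whenever $x$ and $y$ lie in different bases.
\end{lemma}

\section{Two width estimates}\label{s:width}

We use the generic chaining bound \cite[Chapter 2]{Tal} with unions of subspaces in place of finite sets.

\begin{lemma}\label{lem:chain}
Let $\cA$ be a subset of the unit ball of a Euclidean space, and let $D\ge1$. For $j\ge0$, let $\cS_j$ be a union of at most $\exp(D2^j)$ linear subspaces of dimension at most $D2^j$. Then
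\[
w(\cA)\le C\sqrt D\,\Big(1+\sup_{A\in\cA}\sum_{j\ge0}2^{j/2}\dist(A,\cS_j)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. For $A\in\cA$, let $A_j$ be a nearest point of $\cS_j$, and set $A_{-1}=0$. Then $A=\sum_j(A_j-A_{j-1})$. The $j$-th term lies in one of at most $\exp(2D2^j)$ subspaces of dimension at most $2D2^j$, and this list does not depend on $A$. Take $1/2$-nets of their unit spheres. These have at most $\exp(6D2^j)$ points in total.

Let $X$ be subgaussian and $u\ge4$. Outside an event of probability at most
\[
\sum_j2\exp\big((6-u^2/2)D2^j\big)\le4e^{-u^2/8},
\]
we have $|\langle X,A_j-A_{j-1}\rangle|\le2u\sqrt{D2^j}\,\|A_j-A_{j-1}\|$ for all $A$ and $j$. Now sum over $j$, using $\|A_0\|\le1$ and the triangle inequality, and integrate over $u$.
\end{proof}

\subsection{Images of polynomial maps}
The next proof is Dudley's packing argument for Vapnik--Chervonenkis classes \cite{Dud}, combined with Lemma \ref{lem:war}.

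\begin{prop}\label{prop:poly}
If $T$ is an $(n,p)$-set, then both $\widehat T$ and $\{uu^*:u\in\widehat T\}$ have width at most $C\sqrt{n\log(2p)}$.
\end{prop}

\begin{proof}
Write $T=F(\R^n)$. Let $0<\delta\le1$, and let $u_i=F(x_i)/\|F(x_i)\|$, $1\le i\le K$, be $\delta$-separated. Choose
\[
\ell:=\max\{n,\lceil2\pi\delta^{-1}\log K\rceil\}
\]
independent uniformly random real hyperplanes through $0$. Each separates a given pair $u_i,u_{i'}$ with probability at least $\delta/\pi$. Since $\binom K2e^{-\ell\delta/\pi}<1$, some choice separates all pairs and avoids all $u_i$.

Compose the corresponding linear functionals with $F$. We get $\ell$ real polynomials of degree at most $p$ with $K$ distinct sign vectors. By Lemma \ref{lem:war}, the number $y:=K^{1/n}$ satisfies
\[
y\le4ep\,(1+2\pi\delta^{-1}\log y)\le80p\sqrt y/\delta.
\]
Hence $K\le(80p/\delta)^{2n}$, and $\widehat T$ has a $\delta$-net of at most this size.

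Apply Lemma \ref{lem:chain} with $D=Cn\log(2p)$, taking for $\cS_j$ the union of the real lines through the points of a $2^{-j}$-net. This bounds $w(\widehat T)$. The second set is treated in the same way, since $\|uu^*-u'u'^*\|_2\le2\|u-u'\|$ for unit vectors.
\end{proof}

\subsection{Test matrices for the trace norm}
We now prove the main estimate of this section. For related treatments of quadratic processes that exploit the convexity of the ball, see van Handel \cite{vH}.

\begin{prop}\label{prop:trace}
Let $\Lambda\ge b$, and let $K_1,\ldots,K_r\in\CC^{b\times a}$ satisfy
\[
\sum_iK_i^*K_i\preceq I,\qquad\sum_iK_iK_i^*\preceq\Lambda I.
\]
Set $Z_x:=[K_1x,\ldots,K_rx]\in\CC^{b\times r}$. Then
\[
\cA:=\{Z_x^*HZ_x:\ \|x\|\le1,\ H\in\HH_b,\ \|H\|\le1\}
\]
has width at most $C\sqrt\Lambda$.
\end{prop}

\begin{proof}
We may assume that $\Lambda\ge4$ is a power of two. After restricting to the orthogonal complement of its kernel, we may also assume that $x\mapsto Z_x$ is injective. Note that $\|Z_x\|_2\le\|x\|$, so $\cA$ lies in the unit ball of $\HH_r$.

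For $W\in\CC^{b\times r}$ define a linear map between Euclidean spaces by
\[
L_W:\CC^a\to(\CC^{r\times r},\|\cdot\|_2),\qquad L_Wx:=W^*Z_x.
\]
Then $L_W^*L_W=\Gamma(WW^*)$, where $\Gamma(S):=\sum_iK_i^*SK_i$. For $S\succeq0$ we have $\tr\Gamma(S)\le\Lambda\tr S$. Moreover $\Gamma(S)=V^*(I\otimes S)V$ for a contraction $V$, so $\Gamma(S)^2\preceq\Gamma(S^2)$. Therefore
\begin{equation}\label{eq:LW}
\|L_W\|_2^2\le\Lambda\|W\|_2^2,\qquad\|L_W\|_4^4\le\Lambda\|W\|_4^4.
\end{equation}

Fix $A=Z^*HZ\in\cA$, where $Z=Z_x$. We construct approximations $A_j$ of $A$ in four steps.

\smallskip\noindent\emph{Step 1: approximating $Z$.}
Let $g$ be standard Gaussian in $\CC^a=\R^{2a}$. For a unit vector $y\in\CC^b$, the function $g\mapsto\|y^*Z_g\|$ is $1$-Lipschitz and has mean at most $\sqrt{2\Lambda}$. By Lemma \ref{lem:conc} and a union bound over a $1/2$-net of such $y$,
\[
\E\|Z_g\|\le C(\sqrt\Lambda+\sqrt b)\le C\sqrt\Lambda.
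\]
By Lemma \ref{lem:sud}, for $n\ge1$ the unit ball of $\CC^a$ has a net of $N_n$ points with radius $C\sqrt\Lambda\,2^{-n/2}$ in the norm $z\mapsto\|Z_z\|$. Since $\|Z_z\|_4^2\le\|Z_z\|\,\|z\|$, the norm $|z|:=\|Z_z\|_4$ satisfies the hypothesis of Lemma \ref{lem:tal} with $K=C\Lambda^{1/4}$. (The case $n=0$ follows from $|z|\le\|z\|$.)

Use the sets $U_n$ with $2^n=\Lambda2^j$. We obtain points $y_j$, each taken from a fixed set of at most $\exp(\Lambda2^j)$ points, such that
\begin{equation}\label{eq:beta}
Y_j:=Z_{y_j},\quad\beta_j:=2^{j/4}\|Z-Y_j\|_4\quad\text{satisfy}\quad\sum_{j\ge0}\beta_j^2\le C.
\end{equation}

For a matrix $Y$ define
\[
\nu_j(Y):=2^{j/4}\Big(\sum_i\min\{i2^{-j},1\}^2\sigma_i(Y)^4\Big)^{1/4}.
\]
The numbers $p_l:=2^l\sigma_{2^l}(Z)^2$, $l\ge0$, have sum at most $2\|Z\|_2^2\le2$. Grouping the indices $2^l\le i<2^{l+1}$ gives $\nu_j(Z)^4\le4\sum_l2^{-|j-l|}p_l^2$. Hence
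\[
\nu_j(Z)^2\le2\sum_l2^{-|j-l|/2}p_l,
\]
and so $\sum_j\nu_j(Z)^2\le C$. By (\ref{eq:sing}), $\nu_j(Y_j)\le\nu_j(Z)+\beta_j$. Together with (\ref{eq:beta}) this shows that
\begin{equation}\label{eq:omega}
\omega_j:=\beta_j+3\nu_j(Y_j)\quad\text{satisfy}\quad\sum_j\omega_j^2\le C.
\end{equation}

\smallskip\noindent\emph{Step 2: approximating $H$.}
Fix $j$ and $Y_j$, and put $t=2^j$. Let $u_1,\ldots,u_b$ be an orthonormal basis of left singular vectors of $Y_j$, in decreasing order of the singular values. Let $P$ project onto the span of the first $t':=\min\{t,b\}$ of them, and set
\[
D:=\sum_{i=1}^b\max\{t/i,1\}\,u_iu_i^*\succeq I.
\]
Then $\|D^{-1/2}Y_j\|_4=2^{-j/4}\nu_j(Y_j)$.

Consider the space $\{N\in\M_b:N=NP\}$, of real dimension $2bt'$. In it, the ball $\{\|N\|\le1\}$ contains the ball $\{\|ND\|\le1\}$. The ratio of their volumes is $\prod_{i\le t'}(t/i)^{2b}\le e^{2bt}$. Comparing volumes, a subset of the first ball that is $1$-separated in the norm $\|ND\|$ has at most $(3e)^{2bt}$ points.

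Take a maximal such subset among the matrices $H'P$, where $H'$ ranges over Hermitian contractions. We get a list of at most $(3e)^{2bt}$ Hermitian contractions, depending only on $j$ and $Y_j$. It has a member $H_j$ with $\|(H-H_j)PD\|\le1$. Since $(I-P)D=I-P$, the matrix $R_j:=H-H_j$ satisfies $\|R_jD\|\le3$. The Hermitian matrix $D^{1/2}R_jD^{1/2}$ is similar to $R_jD$, so its norm is also at most $3$. Thus
\begin{equation}\label{eq:R}
\|R_jY_j\|_4\le3\cdot2^{-j/4}\nu_j(Y_j),\qquad\|Y_j^*R_jY_j\|_2\le3\cdot2^{-j/2}\nu_j(Y_j)^2.
\end{equation}
In particular, $W:=HZ$ and $W_j:=H_jY_j$ satisfy
\begin{equation}\label{eq:W}
\|W-W_j\|_4\le2^{-j/4}\omega_j.
\end{equation}

\smallskip\noindent\emph{Step 3: projecting $x$.}
For $0\le j\le l$, put $k=k(j,l):=\lfloor(j+l)/2\rfloor$. Let $F_{j,l}\subset\CC^a$ be spanned by the first $\Lambda2^k$ vectors of a fixed ordered basis of right singular vectors of $L_{W_j}$. If $\Lambda2^k\ge a$, this is the whole space. Set
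\[
E_l:=F_{0,l}+\cdots+F_{l,l}.
\]
The subspaces $E_l$ increase to $\CC^a$. Each $E_l$ depends only on $W_0,\ldots,W_l$ and has complex dimension at most $4\Lambda2^l$. Let $x_l$ be the orthogonal projection of $x$ onto $E_l$, and set $\xi_l:=\|x_{l+1}-x_l\|$. Then $\sum_l\xi_l^2\le1$.

Put $\eta_k:=2^{k/2}\sigma_{\Lambda2^{k-1}}(L_W)$. By (\ref{eq:LW}) and monotonicity of the singular values,
\[
\sum_{k\ge0}\eta_k^2\le\frac4\Lambda\|L_W\|_2^2\le4.
\]
By (\ref{eq:sing}), (\ref{eq:LW}) and (\ref{eq:W}),
\begin{align*}
\sigma_{\Lambda2^k}(L_{W_j})&\le\sigma_{\Lambda2^{k-1}}(L_W)+(\Lambda2^{k-1})^{-1/4}\|L_{W_j-W}\|_4\\
&\le2^{-k/2}\eta_k+2^{(1-k-j)/4}\omega_j.
\end{align*}
Since $x_{l+1}-x_l$ is orthogonal to $F_{j,l}$, it follows that
\[
2^{j/2}\|L_{W_j}(x_{l+1}-x_l)\|_2\le2\cdot2^{-(l-j)/8}\big(\eta_{k(j,l)}+\omega_j\big)\xi_l.
\]
For each fixed value of $l-j$, sum over $j$ using Cauchy--Schwarz and (\ref{eq:omega}). Then sum the geometric series in $l-j$. Because $x-x_j=\sum_{l\ge j}(x_{l+1}-x_l)$, we obtain
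\begin{equation}\label{eq:proj}
\sum_{j\ge0}2^{j/2}\|L_{W_j}(x-x_j)\|_2\le C.
\end{equation}

\smallskip\noindent\emph{Step 4: the approximation of $A$.}
Define
\[
A_j:=W_j^*Z_{x_j}+Z_{x_j}^*W_j-Y_j^*H_jY_j.
\]
Since $b\le\Lambda$, the sequence $(y_0,H_0,\ldots,y_j,H_j)$ takes at most $\exp(C\Lambda2^j)$ values as $A$ varies. Once it is fixed, $A_j$ lies in a fixed real subspace of dimension at most $8\Lambda2^j+1$. Let $\cS_j$ be the union of these subspaces.

With $\Delta_j:=Z-Y_j$, expansion gives
\begin{align*}
A-A_j={}&\Delta_j^*H\Delta_j+\Delta_j^*R_jY_j+Y_j^*R_j\Delta_j+Y_j^*R_jY_j\\
&+L_{W_j}(x-x_j)+\big(L_{W_j}(x-x_j)\big)^*.
\end{align*}
By H\"older's inequality and (\ref{eq:R}),
\[
\|A-A_j\|_2\le2^{-j/2}\omega_j^2+2\|L_{W_j}(x-x_j)\|_2.
\]
Now (\ref{eq:omega}) and (\ref{eq:proj}) give $\sum_j2^{j/2}\dist(A,\cS_j)\le C$. Lemma \ref{lem:chain} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:reduce}}\label{s:reduce}

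The theorem follows by iterating one splitting step.

\begin{prop}\label{prop:half}
Let $\mathcal L\subset\HH_r$ be a subspace of codimension at most $m$. Let $\cA\subset\HH_r$ be bounded and let $t>0$. There is $X\in\mathcal L$ with $\|X\|\le1$ such that
\begin{enumerate}[{\rm(i)}]
\item $\sup_{A\in\cA}|\langle X,A\rangle|\le4t\,w(\cA)$;
\item at most $2\sqrt m+2r^{3/4}t^{-1/2}$ eigenvalues of $X$, counted with multiplicity, lie in $(-1,1)$.
\end{enumerate}
\end{prop}

We first deduce the theorem, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{th:reduce}]
If $R\le s$, take $M'=M$. Otherwise put $r_0=R$. As long as $r_i>s$, define
\[
\theta_i:=(s/r_i)^{1/8},\qquad r_{i+1}:=\Big\lfloor\frac{r_i}2\Big(1+\frac{\theta_i}{50}\Big)\Big\rfloor.
\]
Let $h$ be the first index with $r_h\le s$. Since $r_{i+1}\le0.51r_i$ and $\theta_{h-1}<1$,
\begin{equation}\label{eq:theta}
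\sum_{i<h}\theta_i\le(1-0.51^{1/8})^{-1}<13.
\end{equation}

Let $i<h$. Suppose that $M_i\succeq0$ has rank at most $r_i$ and that $L(M_i)=L(M)$. Write $M_i=BB^*$, where $B$ has $r_i$ columns. Apply Proposition \ref{prop:half} to $\cA_B$, with
\[
\mathcal L=\{X\in\HH_{r_i}:\tr X=0,\ L(BXB^*)=0\},\qquad t=400^2(sr_i)^{-1/4}.
\]
The codimension is at most $m+1$. Hence the number $f$ of eigenvalues of $X$ in $(-1,1)$ satisfies
\[
f\le2\sqrt{m+1}+\frac{r_i\theta_i}{200}\le\frac{s+r_i\theta_i}{200}\le\frac{r_i\theta_i}{100}.
\]

Let $n_\pm$ be the multiplicities of the eigenvalues $\pm1$. Then $n_++n_-=r_i-f$, and $|n_+-n_-|\le f$ because $\tr X=0$. So $n_\pm\ge r_i/2-f$. Thus both matrices $B(I\pm X)B^*$ are positive semidefinite of rank at most $\lfloor r_i/2+f\rfloor\le r_{i+1}$. Their mean is $M_i$, and $L$ takes the value $L(M)$ on both. Moreover,
\[
\sup_{A\in\cA_B}|\langle\pm X,A\rangle|\le4\cdot400^2\,\theta_i^2\,\frac w{\sqrt s}.
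\]

Starting from $M$, split every matrix at every level $i<h$. This writes $M$ as the mean of $2^h$ matrices of rank at most $s$. By (\ref{eq:theta}), the errors along each branch add up to at most $10^7w/\sqrt s$. Finally, (\ref{eq:theta}) gives $s<r_{h-1}\le2^{1-h}Re^{13/50}$, so $2^h\le3R/s$.
\end{proof}

To prove the proposition, we bound the dimension of a face by the divergence of a metric projection. This device is familiar from the study of degrees of freedom in constrained regression \cite{MW}.

\begin{proof}[Proof of Proposition \ref{prop:half}]
Let $\Pi$ be the nearest point map from $\HH_r$ onto the convex set
\[
\mathcal K:=\{X\in\mathcal L:\|X\|\le1\}.
\]
The point $X=\Pi(Y)$ is characterized by
\begin{equation}\label{eq:near}
X\in\mathcal K,\qquad\langle Y-X,X'-X\rangle\le0\quad\text{for all }X'\in\mathcal K.
\end{equation}
The map $\Pi$ is $1$-Lipschitz and monotone. It is odd because $\mathcal K=-\mathcal K$.

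Let $G$ be standard Gaussian in $\HH_r$ and set $X:=\Pi(tG)$. Then $\E X=0$, so $X/t$ is subgaussian by Lemma \ref{lem:conc}. By Markov's inequality, (i) fails with probability at most $1/4$.

Let $V$ be the span of the eigenvectors of $X$ with eigenvalues in $(-1,1)$, and let $f:=\dim V$. The matrices $N\in\mathcal L$ with range in $V$ form a subspace $\mathcal D$ of dimension at least $f^2-m$. For small $N\in\mathcal D$ we have $X\pm N\in\mathcal K$. Then (\ref{eq:near}) gives $\langle tG-X,N\rangle=0$, and a second use of (\ref{eq:near}) gives
\[
\Pi(tG+N)=X+N.
\]

Almost surely $\Pi$ is differentiable at $tG$. Its derivative $\Pi'$ is the identity on $\mathcal D$, and $\langle N,\Pi'N\rangle\ge0$ for all $N\in\HH_r$ by monotonicity. Hence $\tr\Pi'\ge f^2-m$. Gaussian integration by parts, which is valid for Lipschitz maps, yields
\[
\E f^2-m\le\E\tr\Pi'(tG)=\frac1t\,\E\langle G,X\rangle\le\frac{\sqrt r}t\,\E\|G\|_2\le\frac{r^{3/2}}t.
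\]
By Markov's inequality, (ii) also fails with probability at most $1/4$. So some outcome satisfies both (i) and (ii).
\end{proof}

\section{Proofs of Theorem \ref{th:poly} and Theorem \ref{th:trace}(i)}\label{s:upper}

\begin{proof}[Proof of Theorem \ref{th:poly}]
For every matrix $B$, the set $B^*T$ is again an $(n,p)$-set. Put $\cA_B:=\{uu^*:u\in\widehat{B^*T}\}$. By Proposition \ref{prop:poly}, Theorem \ref{th:reduce} applies with $w=C\sqrt{n\log(2p)}$.

Consider one of the resulting sequences $M_0,\ldots,M_h$, and let $\varepsilon_i:=\sup_{A\in\cA_{B_i}}|\langle X_i,A\rangle|$. If $C_0$ is large enough, then $\sum_i\varepsilon_i\le\varepsilon/2$. For $v\in T$,
\[
|v^*M_{i+1}v-v^*M_iv|=|(B_i^*v)^*X_i(B_i^*v)|\le\varepsilon_i\|B_i^*v\|^2=\varepsilon_i\,v^*M_iv.
\]
The theorem follows from $\prod_i(1-\varepsilon_i)\ge1-\varepsilon$ and $\prod_i(1+\varepsilon_i)\le e^{\varepsilon/2}\le1+\varepsilon$.
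\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trace}(i)]
The choice $\Psi=\Phi$ has Kraus rank at most $ab$. So it suffices to achieve Kraus rank $C(a/\varepsilon+b/\varepsilon^2)$.

Let $P$ be the spectral projection of $\Phi(I)$ for the eigenvalues larger than $\varepsilon a$. Since $\tr\Phi(I)=a$, we have $\rank P\le1/\varepsilon$. If $K_i$ are Kraus operators of $\Phi$, the linear map $(c_i)\mapsto P\sum_ic_iK_i$ therefore has rank at most $a/\varepsilon$. A unitary change of the Kraus operators leaves $\Phi$ unchanged. After such a change, $PK_i=0$ for all $i>a/\varepsilon$.

Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_2$ collects the terms with $i>a/\varepsilon$. Then $\rank(\Phi_1)\le a/\varepsilon$ and
\begin{equation}\label{eq:Phi2}
\Phi_2^*(I)\preceq I,\qquad\Phi_2(I)\preceq(I-P)\Phi(I)(I-P)\preceq\varepsilon aI.
\end{equation}

We apply Theorem \ref{th:reduce} to $M=J(\Phi_2)$, with $L$ given by the two partial traces. Suppose that $L(BB^*)=L(M)$. By Lemma \ref{lem:choi} and (\ref{eq:Phi2}), the columns of $B$ correspond to matrices that satisfy the hypotheses of Proposition \ref{prop:trace} with $\Lambda=\varepsilon a+b$. Let $\cA_B$ be the set in that proposition.

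If $X$ is Hermitian and $J(\Theta)=BXB^*$, then $\Theta(xx^*)=Z_xXZ_x^*$ by Lemma \ref{lem:choi}(iv). By convexity and duality,
\[
\sup_{\rho\text{ state}}\|\Theta(\rho)\|_1=\sup_{A\in\cA_B}|\langle X,A\rangle|.
\]
Take $s=C(a+b+\Lambda/\varepsilon^2)$ with $C$ large enough. Theorem \ref{th:reduce} and the triangle inequality give a completely positive $\Psi_2$ with $\rank(\Psi_2)\le s$ and
\[
\|\Psi_2(\rho)-\Phi_2(\rho)\|_1\le\varepsilon\quad\text{for all states }\rho.
\]
Its Choi matrix has the same partial traces as $J(\Phi_2)$. Hence $\Psi:=\Phi_1+\Psi_2$ is a channel with $\Psi(I)=\Phi(I)$ that satisfies (\ref{eq:trace}). Its Kraus rank is at most $a/\varepsilon+s\le C(a/\varepsilon+b/\varepsilon^2)$.
\end{proof}

\section{Proofs of the lower bounds}\label{s:lower}

\subsection{The trace norm}
Fix $0<\varepsilon\le1/2$. Let $r$ be the least integer such that every channel $\Phi:\M_a\to\M_b$ admits a completely positive $\Psi$ with $\rank(\Psi)\le r$ satisfying (\ref{eq:trace}). Theorem \ref{th:trace}(ii) follows by taking the larger of the bounds in the next two propositions.

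\begin{prop}
We have $r\ge\frac1{72}\min\{ab,a/\varepsilon\}$.
\end{prop}

\begin{proof}
Let $h:=\min\{b,\lfloor1/\varepsilon\rfloor\}$ and $\Phi(\rho):=\tr(\rho)I_h/h$, where $\M_h$ is viewed as a corner of $\M_b$. Let $\Psi$ be an approximation of Kraus rank at most $r$. Compressing its outputs to this corner increases neither the Kraus rank nor the error. So we may assume that $\Psi$ maps into $\M_h$.

Put $\Theta=\Psi-\Phi$. By (\ref{eq:trace}), $\|\Theta^*(H)\|\le\varepsilon$ for Hermitian contractions $H$. Hence $\|\Theta^*(U)\|\le2\varepsilon$ for unitary $U$. The $h^2$ products $U$ of powers of the shift and clock matrices give an orthonormal basis $\{U/\sqrt h\}$ of $\M_h$. Therefore
\[
\|J(\Theta)\|_2^2=\frac1h\sum_U\|\Theta^*(U)\|_2^2\le4ah\varepsilon^2\le\frac{4a}h.
\]
Since $\|J(\Phi)\|_2^2=a/h$, we get $\|J(\Psi)\|_2^2\le9a/h$. Also $\tr J(\Psi)\ge(1-\varepsilon)a\ge a/2$. Thus
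\[
r\ge\frac{(\tr J(\Psi))^2}{\|J(\Psi)\|_2^2}\ge\frac{ah}{36}.
\]
The claim follows from $h\ge\frac12\min\{b,1/\varepsilon\}$.
\end{proof}

For the second bound we construct channels whose outputs on many inputs are independent random matrices. Proposition \ref{prop:poly} shows that maps of small Kraus rank have too few parameters to follow them.

\begin{prop}
We have $r\ge c\min\{ab,b/\varepsilon^2\}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:poly}, there is an absolute $C_1\ge1$ such that $w(\widehat T)\le C_1\sqrt n$ for all $(n,2)$-sets $T$. Put
\[
\delta:=\frac1{2048C_1^2},\qquad\varepsilon_0:=\frac{\delta^2}{C_2},
\]
where $C_2\ge1$ is the absolute constant in (\ref{eq:event}) below.

A map of Kraus rank at most $r$ sends $xx^*$ to a matrix of rank at most $r$. Such a matrix has trace distance at least $(b-r)/b$ from $I/b$. So $r\ge b/2$, which settles the case $\varepsilon_0^2/\varepsilon^2<2$. From now on let $h\ge2$ be the largest power of two not exceeding $\min\{a,\varepsilon_0^2/\varepsilon^2\}$. It suffices to show that $r\ge\delta hb$.

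\smallskip\noindent\emph{A random channel.}
Take $h$ of the bases of $\CC^h\subset\CC^a$ from Lemma \ref{lem:mub}, and divide each basis into pairs. This gives $\ell:=h^2/2$ pairs $(x_i,x_i')$. Set $\rho_i:=x_ix_i^*$ and $Q_i:=x_ix_i^*-x_i'x_i'^*$. Then $\tr(\rho_iQ_j)$ and $\frac12\tr(Q_iQ_j)$ both equal $1$ if $i=j$ and $0$ otherwise. Also $\sum_iQ_i^2=hI_h$.

Let $G_1,\ldots,G_\ell$ be independent standard Gaussians in the traceless subspace of $\HH_b$. By unitary invariance, $\E G_i^2\preceq bI$. Regard $G=(G_1,\ldots,G_\ell)$ as a subgaussian vector in the Euclidean space $\HH_b^\ell$. We claim that, with probability at least $1/2$,
\begin{equation}\label{eq:event}
\Big\|\sum_iQ_i^T\otimes G_i\Big\|\le C_2\sqrt{hb}\qquad\text{and}\qquad\|G\|\ge\frac{b\sqrt\ell}4.
\end{equation}
For the first inequality, apply Lemma \ref{lem:BBH} with $\tau\le\sqrt{hb}$, $v=\sqrt2$ and $D=hb$. The expected norm is at most $C\sqrt{hb}$, so the inequality fails with probability at most $1/4$ for a suitable absolute $C_2$. For the second, $\|G\|^2$ is chi-square with $k=\ell(b^2-1)\ge3\ell b^2/4$ degrees of freedom. Chernoff's bound gives $\PP(\|G\|^2\le k/12)\le(e/12)^{k/2}\le1/4$. This proves the claim.

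Fix an outcome satisfying (\ref{eq:event}). With $\gamma:=(C_2\sqrt{hb})^{-1}$, define
\[
\Phi(\rho):=\frac1b\Big(\tr(\rho)I+\gamma\sum_i\tr(\rho Q_i)G_i\Big).
\]
This map preserves the trace, and $bJ(\Phi)=I+\gamma\sum_iQ_i^T\otimes G_i\succeq0$. So $\Phi$ is a channel, and $b\Phi(\rho_i)=I+\gamma G_i$.

\smallskip\noindent\emph{Counting parameters.}
Let $\Psi$ have Kraus rank at most $r$ and satisfy (\ref{eq:trace}). The matrices $D_i:=G_i-\gamma^{-1}(b\Psi(\rho_i)-I)$ satisfy
\[
\|D_i\|_1\le b\varepsilon/\gamma\le\delta^2b^{3/2}.
\]
So at most $\delta b$ eigenvalues of $D_i$ exceed $\delta\sqrt b$ in absolute value. We can therefore write
\[
D_i=U_iU_i^*-V_iV_i^*+D_i',
\]
where $U_i,V_i\in\CC^{b\times\lfloor\delta b\rfloor}$ and $\|D_i'\|_2\le\delta b$.

Let $T\subset\HH_b^\ell\cong\R^{\ell b^2}$ be the set of all tuples
\[
\big(\gamma^{-1}(b\Psi(\rho_i)-I)+U_iU_i^*-V_iV_i^*\big)_{i\le\ell},
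\]
as $\Psi$ ranges over all completely positive maps of Kraus rank at most $r$, and $U_i,V_i$ over all matrices of the given size. The set $T$ does not depend on $G$. Only the restrictions of the Kraus operators to $\CC^h$ matter, so $T$ is an $(n,2)$-set with
\begin{equation}\label{eq:n}
n\le2hbr+4\delta\ell b^2.
\end{equation}

We have shown that $\dist(G,T)\le\delta b\sqrt\ell\le b\sqrt\ell/8$ on the event (\ref{eq:event}). On this event,
\[
\sup_{u\in\widehat T}|\langle G,u\rangle|\ge\|G\|-\dist(G,T)\ge\frac{b\sqrt\ell}8.
\]
Taking expectations gives $b\sqrt\ell/16\le w(\widehat T)\le C_1\sqrt n$, that is, $n\ge8\delta\ell b^2$. By (\ref{eq:n}), $r\ge2\delta\ell b/h=\delta hb$.
\end{proof}

\subsection{The operator order}

\begin{prop}\label{prop:orderlower}
Let $k\ge1$, $0<\varepsilon\le1/2$ and $\Phi(\rho)=\tr(\rho)I/b$. Every completely positive $\Psi:\M_a\to\M_b$ satisfying (\ref{eq:korder}) has
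\[
\rank(\Psi)\ge\frac1{16}\min\Big\{ab,\ \frac{kd}{\varepsilon^2}\Big\}.
\]
\end{prop}

\begin{proof}
The bound equals $ab/16$ once $k\ge\min\{a,b\}$, so assume $k\le\min\{a,b\}$. Put $M=bJ(\Psi)$ and $N=M-I$. By Lemma \ref{lem:choi}, $|v^*Nv|\le\varepsilon\|v\|^2$ on $T_k$.

Let $P$ be a uniformly random projection of rank $k$ on $\CC^a$. The range of $P\otimes I$ has dimension $kb$ and lies in $T_k$. Hence
\[
\|(P\otimes I)N(P\otimes I)\|_2^2\le kb\varepsilon^2.
\]
By unitary invariance, $\E(P\otimes P)=\alpha I+\beta F$, where $F$ is the flip. Taking traces against $I$ and $F$ gives
\[
\alpha=\frac{k(ka-1)}{a(a^2-1)}\ge\frac{k^2}{2a^2},\qquad\beta=\frac{k(a-k)}{a(a^2-1)}\ge0.
\]
Consequently, with $\tr_1$ the partial trace over $\CC^a$,
\[
kb\varepsilon^2\ge\E\|(P\otimes I)N(P\otimes I)\|_2^2=\alpha\|N\|_2^2+\beta\|\tr_1N\|_2^2\ge\frac{k^2}{2a^2}\|N\|_2^2.
\]
The same argument applies with the two tensor factors exchanged. Together they give $\|N\|_2^2\le2a^2b^2\varepsilon^2/(kd)$.

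Let $r=\rank(\Psi)$. We may assume $r\le ab/2$. Summing over a product basis shows that $\tau:=\tr M\ge(1-\varepsilon)ab\ge ab/2$. Therefore
\[
\|N\|_2^2\ge\frac{\tau^2}r-2\tau+ab\ge\frac{\tau^2}r-\frac{\tau^2}{ab}\ge\frac{a^2b^2}{8r}.
\]
Comparing the two bounds on $\|N\|_2^2$ gives $r\ge kd/(16\varepsilon^2)$.
\end{proof}

\end{document}
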